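# Central series and the Balmer spectra of unipotent tensor categories and of bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the finite generation conjecture of Etingof–Ostrik and the spectrum conjecture of Nakano–Vashaw–Yakimov for every unipotent finite tensor category whose underlying algebra has a central series. This includes all finite dimensional graded connected Hopf algebras, with no commutativity or cocommutativity assumption. We also show that, in positive characteristic, finite generation passes to central extensions of Hopf algebras. Finally, for every selfinjective algebra satisfying (Fg), we determine the thick ideals and the Balmer spectrum of the stable category of left-right projective bimodules: they are classified by complexity.

## 1. Introduction

The field $k$ is algebraically closed. Algebras and modules are finite dimensional unless stated otherwise. Support theory for a finite tensor category $\mathcal C$ rests on two conjectures.

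* **(EO)** [EO] The ring $H^*(\mathcal C)=\operatorname{Ext}^*(\mathbf 1,\mathbf 1)$ is finitely generated, and each $\operatorname{Ext}^*(\mathbf 1,X)$ is a finitely generated module over it.
* **(NVY)** [NVY, Conjecture E] The comparison map $\rho$ is a homeomorphism from the Balmer spectrum of the stable category of $\mathcal C$ to Proj of the categorical center of $H^*(\mathcal C)$.

The category $\mathcal C$ is *unipotent* if $\mathbf 1$ is its only simple object. Then $\mathcal C=\operatorname{mod}A$ for a local quasi-Hopf algebra $A$, and the categorical center is all of $H^*(A)$.

Solberg, Vashaw and Witherspoon [SVW] began the study of the stable category $\mathcal L=\underline{\operatorname{lrp}}(\Lambda^{\rm env})$ of bimodules over a selfinjective algebra $\Lambda$ that are projective on each side. They ask for the spectra of $\mathcal L$ and of $\mathcal E=\operatorname{Thick}(\Lambda)\subseteq\mathcal L$. They also ask whether these spectra classify ideals and submodule categories, and how they relate to Hochschild support.

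### Previous results

In characteristic $p$, (EO) was proved for finite groups by Golod, Venkov and Evens, for graded connected *cocommutative* Hopf algebras in [Wi], and for finite group schemes in [FS]. It is also known for Drinfeld doubles of finite group schemes [Neg], for quasi-split Hopf algebras [AN], and for various Hopf algebras of dimension $p^3$ [ESW, NWW1].

Thick ideals have been classified by cohomology for finite groups [BCR], finite group schemes [FP] and artinian complete intersections [CI]. Further families are treated in [NP, FN, NVY, AAMM].

For a unipotent Hopf algebra $A$, [SVW] proves $\operatorname{Spc}\mathcal E\cong\operatorname{Proj}HH^*(A)$, assuming finite generation and (NVY) for $A^{\rm env}$. If $\operatorname{Spc}(\underline{\operatorname{mod}}\,A)$ is Noetherian, they show that it surjects onto $\operatorname{Spc}\mathcal L$. For $p$-groups they show that $\operatorname{Spc}\mathcal L$ has a unique closed point, and they determine it when the $p$-rank is one.

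### New results

**Definition.** Let $\operatorname{char}k=p>0$. A *central step* is a quotient map $\Lambda\to\Lambda/c\Lambda$, where $c$ is central, $c^p=0$, and $\Lambda$ is free over $k[c]/(c^p)$. A *central series* of an algebra $A$ is a chain of central steps
$$A=A_0\to A_1\to\dots\to A_n=k.$$

This is a condition on the algebra alone. When $A$ is a Hopf algebra, the $A_i$ need not be Hopf algebras.

**Theorem A.** *Let $\operatorname{char}k=p>0$.*

1. *If $\Lambda\to\bar\Lambda$ is a central step and $\bar\Lambda$ satisfies the Hochschild finiteness condition (Fg), then so does $\Lambda$.*
2. *If $C$ is a central Hopf subalgebra of a Hopf algebra $A$, and $A/C^+A$ satisfies (EO), then so does $A$.*

**Theorem B.** *Let $A$ be a Hopf or quasi-Hopf algebra whose underlying algebra has a central series. Then (EO) and (NVY) hold for $\operatorname{mod}A$. Cohomological support $V$ gives a bijection between thick subcategories of $\underline{\operatorname{mod}}\,A$ and specialization closed subsets of $\operatorname{Proj}H^*(A)$, and*
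$$V(M\otimes N)=V(M)\cap V(N).$$

By Proposition 2.1, Theorem B applies whenever $A$ and $A^*$ are both local. In particular it applies to every graded connected Hopf algebra (with no sign rule).

If $A$ has a central series, so does $A^{\rm env}$. For such Hopf algebras, therefore, [SVW, Theorem 5.6.1] holds unconditionally: $\operatorname{Spc}\mathcal E\cong\operatorname{Proj}HH^*(A)$, and Balmer support equals Hochschild support.

The last theorem needs no Hopf structure and holds in every characteristic. Write $S=\Lambda/\operatorname{rad}\Lambda$, and write $\operatorname{cx}$ for complexity. For $B\in\mathcal L$ put $\operatorname{cx}B=\operatorname{cx}(B\otimes_\Lambda S)$.

**Theorem C.** *Let $\Lambda$ be selfinjective and satisfy (Fg). Put $d=\operatorname{cx}S$.*

1. *The map $\mathcal U\mapsto\{B: B\otimes_\Lambda S\in\mathcal U\}$ is a bijection from thick subcategories of $\underline{\operatorname{mod}}\,\Lambda$ to thick right ideals of $\mathcal L$.*
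2. *The thick $\mathcal L$-submodules of $\underline{\operatorname{mod}}\,\Lambda$ are exactly the $d+1$ categories $\{M:\operatorname{cx}M\le j\}$, for $0\le j\le d$. The thick two-sided ideals of $\mathcal L$ are exactly the corresponding $\mathcal I_j=\{B:\operatorname{cx}B\le j\}$.*
3. *$\operatorname{Spc}\mathcal L$ is the chain $\mathcal I_0\subset\dots\subset\mathcal I_{d-1}$, and $\operatorname{supp}B=\{\mathcal I_j:j<\operatorname{cx}B\}$.*

Thus $\operatorname{Spc}\mathcal L$ classifies both ideals and submodules, and Balmer support records exactly the *dimension* of the Hochschild support variety. For any finite group, the number of points of $\operatorname{Spc}\mathcal L$ is the $p$-rank.

**What remains open.** I do not prove (EO) or (NVY) for unipotent categories without a central series. Nor do I determine $\operatorname{Spc}\mathcal E$ for a general selfinjective algebra.

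**Idea of Theorem B.** Adjoin a variable $t$ with $t^p=0$. Each central step gives automorphisms $t\mapsto t+\lambda c$, and reduction modulo $c$ determines a thick subcategory up to finitely many of them. In characteristic $p$ these generate a finite group. The tensor product supplies a connectedness property, which removes this finite ambiguity. No subgroups or $\pi$-points of $A$ are used.

## 2. Preliminaries

We write $\langle X\rangle$ for the thick subcategory generated by $X$, and $\bigvee$ for joins of thick subcategories. For selfinjective $\Lambda$ we identify $\underline{\operatorname{mod}}\,\Lambda$ with $D^b(\Lambda)$ modulo perfect complexes. Graded morphisms in the derived and stable categories are written $\operatorname{Hom}^*$ and $\underline{\operatorname{Hom}}^*$. They agree in large degrees. A complex $X$ is perfect if and only if $\operatorname{Hom}^*(X,S)$ is finite dimensional.

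The algebra $\Lambda$ satisfies **(Fg)** if $\operatorname{Ext}^*(S,S)$ is a finite module over a subalgebra of $HH^*(\Lambda)$ generated by finitely many classes of positive even degree. By dévissage, every $\operatorname{Hom}^*(X,Y)$ is then finite over that subalgebra, and so is $HH^*(\Lambda)$. For selfinjective $\Lambda$ satisfying (Fg), $\operatorname{cx}M$ is the Krull dimension of the module $\operatorname{Ext}^*(M,M)$ [EHSST]. For Hopf algebras, (Fg) is equivalent to (EO) [NWW2, Be].

For an even class $\theta\in HH^*(\Lambda)$ put
$$X/\!/\theta=\operatorname{cone}\big(\Lambda[-|\theta|]\xrightarrow{\theta}\Lambda\big)\otimes^L_\Lambda X.$$
This is an exact functor of $X$. Iterating it defines $X/\!/\boldsymbol\theta$ for a sequence $\boldsymbol\theta$. We use the following standard facts.

* The objects on which a given class acts nilpotently form a thick subcategory.
* $X/\!/\boldsymbol\theta\in\langle X\rangle$, and every $\theta_j$ acts nilpotently on $X/\!/\boldsymbol\theta$.
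* If every $\theta_j$ acts nilpotently on $X$, then $X\in\langle X/\!/\boldsymbol\theta\rangle$.

For a quasi-Hopf algebra, the same facts hold for $\theta\in H^{\rm ev}(A)$ acting by $\theta\otimes\mathrm{id}$, with $X/\!/\theta=(k/\!/\theta)\otimes X$.

An algebra with a central series is local and selfinjective. Indeed, in a central step the socle of $\Lambda$ lies in $c^{p-1}\Lambda\cong\bar\Lambda$, so it is simple by induction.

**Proposition 2.1.** *A local Hopf algebra $A$ in characteristic $p$ has a central series if it is commutative, or cocommutative, or connected (that is, $A^*$ is local).*

*Proof.* In the commutative case $A\cong k[x_1,\dots,x_r]/(x_i^{p^{e_i}})$. In the cocommutative case, a nontrivial finite unipotent group scheme has a central subgroup $\alpha_p$ or $\mathbb Z/p$, and we use induction.

Let $A\ne k$ be connected, with radical $J$. Choose a nonzero primitive element $c\in J^r$ with $r$ maximal. Then $c^p$ is primitive and lies in $J^{r+1}$, so $c^p=0$.

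We show that $[a,c]=0$ for $a\in J$ by induction along the coradical filtration. Write $\Delta a=a\otimes1+1\otimes a+\sum a'\otimes a''$, with $a',a''$ of smaller filtration. By induction $[a,c]$ is primitive. It lies in $J^{r+1}$, so it vanishes.

Thus $k[c]\cong k[c]/(c^p)$ is a central Hopf subalgebra, and $A$ is free over it by the Nichols–Zoeller theorem. The Hopf algebra $A/cA$ is again local and connected, so we conclude by induction. ∎

## 3. Proof of Theorem A

Wilkerson [Wi] combined Kudo transgression with the ascending chain condition. We follow this plan, but replace Steenrod operations by an explicit operator on Hochschild cochains.

Let $Z=k[c]/(c^p)$. Let $(\mathsf C,\partial,\cup)$ be the normalized Hochschild cochain algebra of $\Lambda$ over $k$, and let $\mathsf C_Z\subseteq\mathsf C$ consist of the $Z$-multilinear cochains. Then $\mathsf C_Z$ is a complex of free $Z$-modules, and $\mathsf C_Z/c\,\mathsf C_Z$ is the normalized Hochschild complex of $\bar\Lambda$.

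**Step 1: the graded commutative ring $H^*(\mathsf C_Z)$ is Noetherian.**

The finite $c$-adic filtration gives a multiplicative spectral sequence with $E_1=HH^*(\bar\Lambda)\otimes Z$. Only finitely many pages have nonzero differential. On every page, the $p$-th power of an even element is a cycle. Hence a $p$-power of each even class of $HH^*(\bar\Lambda)$ lifts to $H^*(\mathsf C_Z)$.

We may therefore choose classes $h_1,\dots,h_m\in H^*(\mathsf C_Z)$ of positive even degree whose reductions witness (Fg) for $\bar\Lambda$. Then $E_1$ is finite over $k[h_1,\dots,h_m]$. So are $E_\infty$ and $H^*(\mathsf C_Z)$.

**Step 2: a cochain $w$ with $\partial w\in\mathsf C_Z$.**

Choose a $Z$-basis $b_0=1,b_1,\dots$ of $\Lambda$, and let $\tilde\Lambda$ be the free module on this basis over the polynomial ring $k[c]$. Define a linear section $s:\Lambda\to\tilde\Lambda$ by $s(c^ib_j)=c^ib_j$ for $i<p$. Give $\tilde\Lambda$ the $k[c]$-bilinear product $b_i*b_j=s(b_ib_j)$. It is unital but need not be associative. Put
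$$w(x,y)=c^{-p}\big(s(x)*s(y)-s(xy)\big)\bmod c^p .$$

Expanding both bracketings of $s(x)*s(y)*s(z)$ shows that $\tau:=\partial w$ is the reduction modulo $c^p$ of
$$c^{-p}\big(x*(y*z)-(x*y)*z\big).$$
This expression is $k[c]$-trilinear, so $\tau\in\mathsf C_Z^3$.

On $Z$, we have $w(c^i,c^j)=c^{i+j-p}$ if $i+j\ge p$, and $w(c^i,c^j)=0$ otherwise. So $w|_Z$ induces a generator of $\operatorname{Ext}^2_Z(k,k)$.

**Step 3: transgression.**

For $\varphi\in\mathsf C^n$ put
$$(\delta\varphi)(a_1,\dots,a_{n+2})=\sum_{i=1}^n\varphi(a_1,\dots,\tau(a_i,a_{i+1},a_{i+2}),\dots,a_{n+2}).$$
This is a degree two derivation of $(\mathsf C,\cup)$, and it preserves $\mathsf C_Z$. Write $L_y\varphi=y\cup\varphi$. For odd $y$, write $R_y\varphi=(-1)^{|\varphi|}\varphi\cup y$. Gerstenhaber's homotopy formula [Ge] reads
$$\partial\delta-\delta\partial=R_\tau-L_\tau .$$
To check it, note that both sides are derivations and that $\mathsf C$ is generated in degrees $0$ and $1$. In those degrees the formula follows from $\partial\tau=0$.

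Put $\nabla=L_w+\delta$. Then
$$[\partial,\nabla]=R_\tau,\qquad[\nabla,R_y]=R_{\delta y}.$$
For $q=p^i$ we have $\operatorname{ad}(\nabla^q)=(\operatorname{ad}\nabla)^q$. Hence $[\partial,\nabla^q]=R_{\delta^{q-1}\tau}$. Therefore the cochain $w_i=\nabla^{p^i}(1)$ satisfies
$$\partial w_i=\delta^{p^i-1}\tau\in\mathsf C_Z .$$
Since $\tau$ vanishes on arguments from $Z$, we also have $w_i|_Z=(w|_Z)^{p^i}$.

By Step 1, the classes of the $\partial w_i$ generate a finitely generated ideal of $H^*(\mathsf C_Z)$. So for some $n$,
$$\partial w_n=\sum_{i<n}y_i\cup\partial w_i+\partial v,$$
where $y_i,v\in\mathsf C_Z$ have positive even degree and the $y_i$ are cocycles. Then
$$\theta=w_n-\sum_{i<n} y_i\cup w_i-v$$
is a cocycle. Elements of $\mathsf C_Z$ of positive degree vanish on arguments from $Z$. Hence $\theta|_Z=(w|_Z)^{p^n}$.

**Step 4: finiteness.**

By Step 3, $X=S/\!/\theta$ is perfect over $Z$. Hence $\bar X=\bar\Lambda\otimes^L_\Lambda X$ is bounded. It follows that
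$$\operatorname{Hom}^*_\Lambda(X,S)=\operatorname{Hom}^*_{\bar\Lambda}(\bar X,S)$$
is finite over $k[h_1,\dots,h_m]$. The quotient $\operatorname{Ext}^*_\Lambda(S,S)/(\theta)$ embeds in a shift of this module. By graded Nakayama, $\operatorname{Ext}^*_\Lambda(S,S)$ is finite over $k[h_1,\dots,h_m,\theta]$. This proves (1).

For (2), let $e\in C$ be the primitive idempotent with $\varepsilon(e)=1$. Then $Ae$ is a quotient Hopf algebra of $A$, and $H^*(A,M)=H^*(Ae,eM)$. So we may assume that $C$ is local. By Proposition 2.1, $C$ has a central series. Since $A$ is free over $C$, this series factors $A\to A/C^+A$ into central steps. Now apply (1). ∎

## 4. Thick subcategories along a central step

Let $\Lambda\to\bar\Lambda=\Lambda/c\Lambda$ be a step in a central series. Put $\Lambda'=\Lambda[t]/(t^p)$, and let
$$\mathcal D(\Lambda)\subseteq\underline{\operatorname{mod}}\,\Lambda'$$
be the thick subcategory of objects that are perfect over $\Lambda$. Its objects are represented by modules that are free over $\Lambda$. Reduction modulo $c$ is an exact functor
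$$f:\mathcal D(\Lambda)\to\mathcal D(\bar\Lambda),\qquad fM=M/cM=\bar\Lambda'\otimes^L_{\Lambda'}M .$$

For $\lambda\in k$, let $\sigma_\lambda M$ be $M$ with $t$ acting as $t+\lambda c$. This defines an action of $(k,+)$ on $\mathcal D(\Lambda)$.

Let $u\in HH^2(\Lambda')$ be the periodicity class of $k[t]/(t^p)$. It is represented by
$$0\to\Lambda'\to\Lambda'\otimes_\Lambda\Lambda'\to\Lambda'\otimes_\Lambda\Lambda'\to\Lambda'\to0 .$$
It acts invertibly on $\mathcal D(\Lambda)$. It acts as zero on modules induced from $\Lambda$, and its action on any object becomes zero on restriction to $\Lambda$.

By Theorem A, there are classes $\zeta_1,\dots,\zeta_m$ witnessing (Fg) for $\Lambda$. Together with $u$, they witness (Fg) for $\Lambda'$. A *Koszul functor* will mean a functor $\kappa=-/\!/(\theta_1,\dots,\theta_m)$, where each $\theta_j\in k[\zeta_j,u]$ is homogeneous and monic of positive degree in $\zeta_j$.

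**Lemma 4.1.**

1. *$\kappa X\in\mathcal D(\Lambda)$ for all $X\in D^b(\Lambda')$.*
2. *If $u$ acts nilpotently on $X$, then $\kappa X$ is perfect.*
3. *For every $N\in\mathcal D(\Lambda)$ there is a Koszul functor $\kappa$ with $N\in\langle\kappa N\rangle$.*

*Proof.* (1) After restriction to $\Lambda$, the class $\theta_j$ acts as a power of $\zeta_j$. So every $\zeta_j$ acts nilpotently on $(\kappa X)|_\Lambda$, which is therefore perfect.

(2) Here $u$ and all the $\zeta_j$ act nilpotently on $\kappa X$.

(3) Since $u$ acts stably invertibly on $N$, the ring $\operatorname{Ext}^*(N,N)$ is finite over $k[u]$. Take for $\theta_j$ a homogeneous integral equation for $\zeta_j$ in this ring. ∎

Let $\iota$ denote inflation from $\bar\Lambda'$ to $\Lambda'$. The module $\iota\bar\Lambda'$ is induced from $\Lambda$. By Lemma 4.1, $\kappa\iota$ therefore defines an exact functor $\mathcal D(\bar\Lambda)\to\mathcal D(\Lambda)$.

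The filtration $c^iN$ of a $\Lambda$-free module $N$ has all its quotients isomorphic to $\iota fN$. Hence
$$N\in\langle\kappa N\rangle\quad\Longrightarrow\quad N\in\langle\kappa\iota fN\rangle .\tag{4.1}$$
In particular, $f$ kills no nonzero object.

**Lemma 4.2.** *For thick subcategories $\mathcal V_a\subseteq\mathcal D(\bar\Lambda)$, we have $f^{-1}(\bigvee_a\mathcal V_a)=\bigvee_a f^{-1}(\mathcal V_a)$.*

*Proof.* We first show that
$$f\kappa\iota Y\in\langle Y\rangle\quad\text{for every module }Y\in\mathcal D(\bar\Lambda).\tag{4.2}$$
Let $\mathcal W\subseteq D^-(\bar\Lambda')$ consist of the complexes $X$ with the following property. For every $r$ there is a map $X\to X_r$, with $X_r\in\langle Y\rangle\subseteq D^b(\bar\Lambda')$, that is bijective on $H^j$ for all $j\ge-r$.

The class $\mathcal W$ is closed under shifts. It is also closed under cones. Indeed, given $X\to X'$ in $\mathcal W$, the composite $X\to X'_r$ factors through $X_s$ for $s\gg0$, because $X'_r$ is bounded. Now take cones and use the five lemma.

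The periodic resolution
$$\cdots\to\Lambda'\xrightarrow{c^{p-1}}\Lambda'\xrightarrow{c}\Lambda'$$
of $\bar\Lambda'$ shows that $\bar\Lambda'\otimes^L_{\Lambda'}\iota Y$ has cohomology $Y$ in every degree $\le0$. Using truncations, we see that this complex lies in $\mathcal W$. Hence so does $W=\bar\Lambda'\otimes^L_{\Lambda'}\kappa\iota Y$.

By Lemma 4.1(1), $W$ is bounded. For $r\gg0$, the composite $W\to W_r\to\tau^{\ge-r}W_r$ is therefore an isomorphism. So $W$ is a summand of $W_r$, which proves (4.2).

Now suppose $fN\in\bigvee_a\mathcal V_a$, and choose $\kappa$ as in Lemma 4.1(3). By (4.1) and (4.2),
$$N\in\bigvee_a\langle\kappa\iota\mathcal V_a\rangle\subseteq\bigvee_a f^{-1}(\mathcal V_a).$$
The other inclusion is clear. ∎

**Lemma 4.3.** *For each $G\in\mathcal D(\Lambda)$ there is a finite subgroup $\Sigma\subset(k,+)$ with the following property. If $M\in\langle G\rangle$ and $fG\in\langle fM\rangle$, then*
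$$G\in\langle\sigma_\lambda M:\lambda\in\Sigma\rangle .$$

*Proof.* Choose $\kappa$ with $G\in\langle\kappa G\rangle$. By (4.1), it suffices to find $\Sigma$ such that $\kappa\iota fM\in\langle\sigma_\lambda M:\lambda\in\Sigma\rangle$ for all $M\in\langle G\rangle$.

Let $E=k[c,t]/(c^p,t^p)$, with $c$ and $t$ primitive. Put $L_\lambda=E/(t-\lambda c)$ for $\lambda\in k$, and $L_\infty=E/(c)$. The standard exact sequences
$$0\to k\to L_\lambda\to L_\lambda\to k\to0$$
define classes $\beta_\lambda\in H^2(E)$. Up to scalars, these are all the nonzero linear forms in the usual polynomial subring $k[z_c,z_t]\subseteq H^*(E)$.

Let $M\in\mathcal D(\Lambda)$ be a $\Lambda$-free module. For an $E$-module $L$ put
$$L\star M=L\otimes_{k[c]/(c^p)}M,$$
where $\Lambda$ acts on $M$ and $t$ acts by $t\otimes1+1\otimes t$. This is exact in $L$. We obtain an exact functor
$$\Phi_M:D^b(E)\to\mathcal D(\Lambda),\qquad\Phi_M(L)=\kappa(L\star M).$$
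It satisfies
$$\Phi_M(k)=\kappa\iota fM,\qquad\Phi_M(L_\lambda)=\kappa\sigma_\lambda M\quad(\lambda\in k).$$
The modules $E\star M$ and $L_\infty\star M$ are induced from the $\Lambda$-modules $M$ and $M/cM$. So $\Phi_M(E)=\Phi_M(L_\infty)=0$.

Since $u$ acts invertibly, the graded pieces of $\underline{\operatorname{End}}^*(\Phi_Mk)$ have bounded dimension. Therefore $\Phi_M$ kills a nonzero form $P_M\in k[z_c,z_t]$ of positive degree. Then $\Phi_M(k)$ is a summand of $\Phi_M(k/\!/P_M)$. Factoring $P_M$ into linear forms gives
$$\kappa\iota fM\in\langle\kappa\sigma_\lambda M:\lambda\in k\rangle .\tag{4.3}$$

Let $F$ be the finite set of $\lambda\in k$ for which $\beta_\lambda$ divides $P_G$. The natural map $\Phi_G(P_G\otimes\mathrm{id}_L)$ vanishes for $L=k$. Hence it is nilpotent for every $L$.

Let $\lambda\in k\setminus F$. Since $L_\mu\otimes L_\lambda$ is free for $\mu\ne\lambda$, the map $P_G\otimes\mathrm{id}_{L_\lambda}$ has perfect cone. Its image under $\Phi_G$ is thus both invertible and nilpotent. Hence $\kappa\sigma_\lambda G=0$, and so $\kappa\sigma_\lambda M=0$ for all $M\in\langle G\rangle$.

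By (4.3), we may take for $\Sigma$ the subgroup generated by $F$. It is finite because $\operatorname{char}k=p$. ∎

## 5. Proof of Theorem B

Theorem A shows that $A$ satisfies (Fg). Since $k$ is the only simple module, (EO) follows.

Make $A'=A[t]/(t^p)$ a quasi-Hopf algebra with $t$ primitive. The object $k$ generates $D^b(A')$. Moreover $X$ is a summand of $X\otimes X^*\otimes X$, and $X^*$ is a summand of $X^*\otimes X\otimes X^*$. Hence
$$X\otimes Y\in\langle X\rangle\cap\langle Y\rangle,\qquad X^*\in\langle X\rangle,\qquad X\in\langle X\otimes X\rangle .\tag{5.1}$$
The same holds over $A$.

Now let $\zeta_1,\dots,\zeta_m$ generate $H^{\rm ev}(A)$, with $|\zeta_j|=2e_j>0$, and regard $u$ as a class in $H^2(A')$. For $\alpha\in k^m$ put
$$\theta_j=\zeta_j-\alpha_ju^{e_j},\qquad G=k/\!/\boldsymbol\theta,\qquad\mathcal T=\langle G\rangle\subseteq\underline{\operatorname{mod}}\,A' .$$
Then $G\in\mathcal D(A)$. The category $\mathcal T$ consists of the objects on which all the $\theta_j$ act nilpotently. The class $u$ acts invertibly on $\mathcal T$.

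### Connectedness

The next lemma is an analogue of Zariski's connectedness theorem.

**Lemma 5.1.** *Let $\mathcal U_1,\dots,\mathcal U_s\subseteq\underline{\operatorname{mod}}\,A'$ be thick subcategories with $G\in\bigvee_a\mathcal U_a$. Suppose that $\mathcal U_a\cap\mathcal U_b\cap\mathcal T=0$ for $a\ne b$. Then $G\in\mathcal U_a$ for some $a$.*

*Proof.* Choose $X_a\in\mathcal U_a$ with $G\in\langle X_1,\dots,X_s\rangle$. By (5.1) we may replace $X_a$ by $G\otimes X_a$, and so assume $X_a\in\mathcal U_a\cap\mathcal T$.

For $a\ne b$, (5.1) gives $X_b\otimes X_a^*=0$, and hence $\underline{\operatorname{Hom}}^*(X_a,X_b)=0$. Thus $\mathcal T$ is the direct product of the categories $\langle X_a\rangle$. Let $e$ be the natural idempotent projecting onto $\langle X_1\rangle$.

It suffices to show that at most one $X_a$ is nonzero. Suppose that $X_1$ and $X_2$ are nonzero. After shifting them, we can choose stably nonzero module maps $\eta_a:k\to X_a$. Put $X=X_1\oplus X_2$ and $\eta=(\eta_1,\eta_2)$.

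*Claim.* In $D^b(A')$, the map $\eta$ factors as $k\xrightarrow{\eta'}W\xrightarrow{\phi}X$, where $W\in\mathcal T$ and
$$\phi\circ\operatorname{Hom}^*(k,W)=\eta\circ H^*(A').$$

Start with $W=k$, and treat the classes $\theta=\theta_j$ one at a time. If $\theta^a$ kills $X$, then $\phi$ extends to $W/\!/\theta^a$. Choose $b$ so that $\theta^b$ kills all $\theta$-power torsion in the Noetherian module $\operatorname{Hom}^*(k,W)$.

There is a map $W/\!/\theta^{a+b}\to W/\!/\theta^a$ under $W$ that induces $\theta^b$ on the third terms of the defining triangles. By the choice of $b$, it carries $\operatorname{Hom}^*(k,W/\!/\theta^{a+b})$ into the image of $\operatorname{Hom}^*(k,W)$. Replace $W$ by $W/\!/\theta^{a+b}$. After $m$ steps every $\theta_j$ acts nilpotently on $W$. This proves the claim.

In the stable category, $e_X\eta=\phi\,e_W\eta'$. For $r\gg0$, the map $e_W\eta'u^r$ lifts to the derived category. By the claim, there is $h\in H^{2r}(A')$ such that, stably,
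$$\eta_1h=\eta_1u^r,\qquad\eta_2h=0 .$$

Replace $(h,r)$ by $(h^p,pr)$. By the Künneth formula, $h$ is then a polynomial in $u$ and the $\zeta_j$. So $h\equiv\gamma u^r$ modulo $(\boldsymbol\theta)$ for some $\gamma\in k$. The element $h-\gamma u^r$ acts nilpotently on both $\eta_a$, while $u$ acts invertibly. The first equation therefore forces $\gamma=1$, and the second forces $\gamma=0$. This is a contradiction. ∎

### Minimality

**Proposition 5.2.** *Every nonzero object of $\mathcal T$ generates $\mathcal T$.*

*Proof.* Let $g_i:\mathcal D(A)\to\mathcal D(A_i)$ be the composite of the reduction functors. We prove the following by descending induction on $i$:
$$g_iG\in\langle g_iM\rangle\quad\text{for all nonzero }M\in\mathcal T.\tag{$*_i$}$$
The proposition is $(*_0)$. Statement $(*_n)$ holds because $g_nM\neq0$ and $\mathcal D(k)=\underline{\operatorname{mod}}\,k[t]/(t^p)$ has no proper nonzero thick subcategory.

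Assume $(*_{i+1})$ and put $g=g_i$. Let $\Sigma$ be the finite group that Lemma 4.3 attaches to $gG$ and the step $A_i\to A_{i+1}$. Fix a nonzero $M\in\mathcal T$. For each nonempty subset $U\subseteq\Sigma$ put
$$\mathcal V_U=\bigcap_{\lambda\in U}\langle\sigma_\lambda gM\rangle,\qquad\mathcal U_U=g^{-1}(\mathcal V_U).$$
We have $M\in\mathcal U_{\{0\}}$. So we can choose $U$ of maximal cardinality subject to $\mathcal U_U\cap\mathcal T\ne0$. Let $N$ be a nonzero object of this intersection.

By $(*_{i+1})$ for $N$, and by Lemma 4.3,
$$gG\in\langle\sigma_\mu gN:\mu\in\Sigma\rangle\subseteq\bigvee_{\mu\in\Sigma}\mathcal V_{U+\mu}.$$
Applying Lemma 4.2 to each factor of $g$ gives $G\in\bigvee_{\mu}\mathcal U_{U+\mu}$.

Two distinct translates $U',U''$ of $U$ have union larger than $U$. By maximality,
$$\mathcal U_{U'}\cap\mathcal U_{U''}\cap\mathcal T=\mathcal U_{U'\cup U''}\cap\mathcal T=0 .$$
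Lemma 5.1 now shows that $G\in\mathcal U_{U'}$ for some translate $U'$. For any $\lambda\in U'$ we obtain
$$\langle gM\rangle\subseteq\langle gG\rangle\subseteq\sigma_\lambda\langle gM\rangle .$$
Since $\sigma_\lambda^p=\mathrm{id}$, both inclusions are equalities. This proves $(*_i)$. ∎

### The classification

The variety $V(M)$ is the support of $\operatorname{Ext}_A^*(M,M)$ in $\operatorname{Proj}H^*(A)$. Since $A$ is local, it is also the support of $\operatorname{Ext}_A^*(M,k)$. As in [BCR], we reach nonclosed points by extending the field.

**Proposition 5.3.** *If $V(N)\subseteq V(M)$, then $N\in\langle M\rangle$ in $\underline{\operatorname{mod}}\,A$.*

*Proof.* Suppose not. Then $N$, and hence $M$, is nonprojective. By finite localization [Nee, Ri], there is a possibly infinite dimensional module $Y$ with
$$\underline{\operatorname{Hom}}^*(M,Y)=0,\qquad\underline{\operatorname{Hom}}^*(N,Y)\ne0 .$$

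Let $T$ be a complete injective resolution of $Y$. For a field extension $K/k$, let $I_K$ be an injective resolution of $K$ over $K[t]/(t^p)$. Define a cohomological functor on $D^b(A'_K)$ by
$$\mathsf h(X)=H^*\operatorname{Hom}_{A'_K}(X,\,T\otimes_kI_K)\,[u^{-1}] .$$
It kills perfect complexes, and it commutes with further field extension.

Write $M'$ and $N'$ for $M\otimes_k K$ and $N\otimes_k K$ with $t$ acting as zero. By the Künneth formula, $\mathsf h(M')=0$ and $\mathsf h(N')\ne0$.

We use an elementary fact. If $a$ is an operator on a nonzero $K$-vector space $W$, then there are an extension $K'/K$ and $\alpha\in K'$ such that $a-\alpha$ is not bijective on $W\otimes_KK'$. If $W$ has $K[a]$-torsion, take a suitable algebraic $\alpha$. Otherwise take $K'=K(\alpha)$ with $\alpha$ transcendental; the cokernel is then $W\otimes_{K[a]}K(a)\ne0$.

Apply this successively to the operator $\zeta_ju^{-e_j}$ on $\mathsf h(N'/\!/(\theta_1,\dots,\theta_{j-1}))$. We obtain a field $K$, which we may take algebraically closed, and a point $\alpha\in K^m$ such that
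$$\mathsf h(G\otimes N')\ne0 .$$
Here $\boldsymbol\theta$, $G$ and $\mathcal T$ are formed for $A_K$, which again has a central series.

Let $\mathfrak q=(\boldsymbol\theta)$ in the polynomial ring $K[\boldsymbol\zeta,u]$. This is a prime with quotient $K[u]$. For any $X$, the finitely generated module $\operatorname{Hom}^*(G\otimes X,K)$ is killed by a power of $\mathfrak q$. So it is infinite dimensional exactly when its localization at $\mathfrak q$ is nonzero. By the Koszul long exact sequences and Nakayama's lemma,
$$G\otimes X\text{ is not perfect}\iff\operatorname{Hom}^*(X,K)_{\mathfrak q}\ne0 .$$

By the Künneth formula, for $X=N'$ this condition says that $\mathfrak q\cap k[\boldsymbol\zeta]$ lies in the support of $\operatorname{Ext}_A^*(N,k)$. The same is true for $M'$ and $M$. Since $V(N)\subseteq V(M)$ and $M\neq 0$, it follows that $G\otimes M'$ is a nonzero object of $\mathcal T$.

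Proposition 5.2 gives $G\otimes N'\in\langle G\otimes M'\rangle\subseteq\langle M'\rangle$. But $\mathsf h$ vanishes on $\langle M'\rangle$, a contradiction. ∎

Every closed subset of $\operatorname{Proj}H^*(A)$ is the variety of a Koszul object on $k$. Together with Proposition 5.3, this gives the classification of thick subcategories. They are all ideals, by (5.1).

For the tensor product property, choose $L$ with $V(L)=V(M)\cap V(N)$. Then $L\in\langle M\rangle\cap\langle N\rangle$, so
$$L\in\langle L\otimes L\rangle\subseteq\langle M\otimes N\rangle .$$
Hence $V(M)\cap V(N)\subseteq V(M\otimes N)$. The reverse inclusion follows from (5.1).

Consequently, the ideal attached to a specialization closed set $W$ is prime exactly when the complement of $W$ is nonempty and any two of its points have a common specialization in it. Since $\operatorname{Proj}H^*(A)$ is Noetherian, such a complement is the set of generalizations of a single point $x$. So the primes are
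$$\mathcal P_x=\{M:x\notin V(M)\}.$$
A homogeneous class $\zeta$ lies in $\rho(\mathcal P_x)$ if and only if $x\in V(\operatorname{cone}\zeta)$, that is, if and only if $\zeta\in x$. Thus $\rho$ is a bijection carrying $\operatorname{supp}M$ to $V(M)$. It is therefore a homeomorphism, and Theorem B is proved. ∎

## 6. Proof of Theorem C

Now $k$ has any characteristic, and $\Lambda$ is selfinjective and satisfies (Fg). The category $\mathcal L$ is rigid [SVW, §3.3]. A bounded complex of bimodules that is perfect on each side defines an object of $\mathcal L$. We write $D=\operatorname{Hom}_k(-,k)$.

We use Hopkins' theorem in the form of [CI, Theorem 3.2]. Let $R$ be a polynomial ring on generators of positive even degree, viewed as a dg algebra with zero differential. Then dg $R$-modules with finitely generated cohomology are perfect. For two such modules $X$ and $Y$,
$$\operatorname{Supp}H^*X\subseteq\operatorname{Supp}H^*Y\quad\Longrightarrow\quad X\in\langle Y\rangle .$$

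**Proposition 6.1.** *If $\operatorname{cx}N\le\operatorname{cx}M$, then there is $B\in\mathcal L$ with $\langle B\otimes_\Lambda M\rangle=\langle N\rangle$.*

*Proof.* Let $r=\operatorname{cx}M$. We may assume $r\ge1$.

By Noether normalization, choose Hochschild classes $\eta_1,\dots,\eta_r$ such that $\operatorname{Ext}^*(M,M)$ is a finite faithful module over the polynomial ring on them. Choose also $\zeta_1,\dots,\zeta_r$, some possibly zero, over which $\operatorname{Ext}^*(N,N)$ is finite. After taking powers, all these classes have the same positive even degree. Let $R=k[s_1,\dots,s_r]$, with generators of that degree.

Let $Q\to\Lambda$ be a projective bimodule resolution, and represent the classes by chain maps of $Q$. Put
$$\tilde N=Q^{\otimes_\Lambda r}\otimes_\Lambda N,\qquad\tilde M=Q^{\otimes_\Lambda r}\otimes_\Lambda M .$$
Let $s_i$ act on the $i$-th factor $Q$, by $\zeta_i$ in $\tilde N$ and by $\eta_i$ in $\tilde M$. These operators commute strictly. So $\tilde N\simeq N$ and $\tilde M\simeq M$ are dg $\Lambda\otimes R$-modules. Define
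$$B=\tilde N\otimes^L_RD\tilde M .$$
This is the Koszul complex of the operators $s_i\otimes1-1\otimes s_i$ on $\tilde N\otimes_kD\tilde M$. Hence its total cohomology is finite dimensional.

As a dg $R$-module, $D\tilde M$ lies in $\langle k\rangle$. So, as a complex of left modules, $B\in\langle\tilde N\otimes^L_Rk\rangle=\langle N/\!/\boldsymbol\zeta\rangle$, and $B$ is perfect. Similarly, as a complex of right modules, $B\in\langle D(M/\!/\boldsymbol\eta)\rangle$ is perfect. Thus $B$ defines an object of $\mathcal L$.

Put $E=\operatorname{RHom}_\Lambda(M,\tilde M)$. Then $D\tilde M\otimes^L_\Lambda M\simeq DE$ as dg $R$-modules, and so
$$B\otimes^L_\Lambda M\simeq\tilde N\otimes^L_RDE .$$
The $R$-module $H^*E=\operatorname{Ext}^*(M,M)$ is finite and faithful. Hence $\langle E\rangle=\langle R\rangle$, and so $\langle DE\rangle=\langle DR\rangle$.

Up to shift, $DR$ is quasi-isomorphic to the stable Koszul complex $\bigotimes_i(R\to R[s_i^{-1}])$. Each $\tilde N[s_i^{-1}]$ is acyclic, because $\tilde N$ has bounded cohomology. Therefore $\tilde N\otimes^L_RDR$ is a shift of $N$, and $\langle B\otimes^L_\Lambda M\rangle=\langle N\rangle$. ∎

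The next lemma uses the nilpotence argument of Hopkins, Neeman and Thomason. For unipotent Hopf algebras, compare [SVW, §4.3].

**Lemma 6.2.** *Let $B,X\in\mathcal L$ satisfy $B\otimes_\Lambda S\in\langle X\otimes_\Lambda S\rangle$. Then $B$ lies in the thick right ideal generated by $X$.*

*Proof.* Represent $B$ and $X$ by bimodules, and add a free bimodule to $X$. Then the hypothesis holds in $D^b(\Lambda)$. Below, $\otimes$ means $\otimes^L_\Lambda$. Form a triangle in $D^b(\Lambda^{\rm env})$,
$$F\xrightarrow{\xi}\Lambda\xrightarrow{\rm coev}X\otimes X^\vee\to F[1].$$
The map $\mathrm{coev}\otimes X$ is split injective, so $\xi\otimes X=0$.

The complexes $Y$ with $\xi^{\otimes n}\otimes Y=0$ for some $n$ form a thick subcategory $\mathcal N\subseteq D^b(\Lambda^{\rm env})$, since exponents add along triangles. It contains $(X\otimes S)\otimes_kS$, and hence $(B\otimes S)\otimes_kS$. Every simple bimodule is a summand of $S\otimes_kS$. Filtering the bimodule $\Lambda$ by simple bimodules therefore gives $B=B\otimes\Lambda\in\mathcal N$.

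So $B$ is a summand of $\operatorname{cone}(\xi^{\otimes n})\otimes B$ for some $n$. This object is an iterated extension of the objects $X\otimes X^\vee\otimes F^{\otimes i}\otimes B$, which lie in the right ideal generated by $X$. ∎

*Proof of Theorem C.* (1) Put $\mathcal I(\mathcal U)=\{B:B\otimes S\in\mathcal U\}$. It is a right ideal because $S$ generates $\underline{\operatorname{mod}}\,\Lambda$. Proposition 6.1 with $M=S$ gives
$$\mathcal U=\langle\mathcal I(\mathcal U)\otimes S\rangle .$$
Lemma 6.2 gives $\mathcal J=\mathcal I(\langle\mathcal J\otimes S\rangle)$ for every thick right ideal $\mathcal J$. So $\mathcal I(-)$ is a bijection. These formulas also show that $\mathcal I(\mathcal U)$ is two-sided exactly when $\mathcal U$ is an $\mathcal L$-submodule.

(2) Tensoring with a left-right projective bimodule preserves projective resolutions, so it does not increase complexity. Each category $\{M:\operatorname{cx}M\le j\}$ is therefore a submodule. By Proposition 6.1, a submodule containing $M$ contains every module of complexity at most $\operatorname{cx}M$. So there are no other submodules.

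These $d+1$ submodules are distinct. Indeed, if $\eta_1,\dots,\eta_d$ is a system of parameters for $\operatorname{Ext}^*(S,S)$, then $S/\!/(\eta_1,\dots,\eta_j)$ has complexity $d-j$. The description of the ideals now follows from (1).

(3) Let $j<d$ and $a,b>j$. Choose $B$ with $\operatorname{cx}B=j+1$. It is a summand of $B\otimes(B^\vee\otimes B)$, which lies in $\mathcal I_a\otimes\mathcal I_b$. Hence $\mathcal I_a\otimes\mathcal I_b\not\subseteq\mathcal I_j$. So every proper ideal $\mathcal I_j$ is prime, and the formula for the support follows. ∎
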